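\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\Mas}{\mathbf{Mas}}
\newcommand{\Sf}{\mathbf{Sf}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}

\begin{document}
\title[Splitting the spectral flow of arbitrary families]
{A splitting formula for the spectral flow of arbitrary families of
selfadjoint elliptic operators}
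\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We split the spectral flow of a continuous curve of selfadjoint elliptic
operators on a closed manifold along a separating hypersurface. The order is
arbitrary, the principal symbol may vary, and neither a product form nor any
unique continuation property is assumed. First, we show that the spectral flow
and the Maslov index of regularized Cauchy data differ by an integer which is
independent of the boundary condition (Theorem \ref{thm:general}). Secondly, we
deduce that the spectral flow is exactly the sum of two spectral flows on the
pieces, with boundary conditions obtained by transporting the Cauchy data of the
opposite piece (Theorem \ref{thm:main}). This extends a theorem of Furutani and
Otsuki to every family. Finally, we show that without the transport the formula
has a defect. The defect is a family index on the hypersurface
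(Theorem \ref{thm:defect}), and it takes every integer value
(Theorem \ref{thm:example}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral flow of a curve of selfadjoint Fredholm operators counts, with
signs, the eigenvalues which pass through zero. It was introduced in \cite{APS}.
Phillips \cite{Ph} defined it for all continuous curves, with no condition at
the end points; see \cite{BLP} for unbounded operators. When the operators
$A_t$, $0\le t\le1$, are elliptic on a closed manifold
$M=M_-\cup_\Sigma M_+$, one would like to compute it from the two pieces.

Furutani and Otsuki \cite[Theorem 4.12]{FO} found such a formula with no
correction term. Let $\Lambda_t^\pm$ be the Cauchy data space of $A_t$ on
$M_\pm$. Let $T_t^-$ be $A_t$ on $M_-$ with the boundary condition
$\Lambda_0^+$, and let $T_t^+$ be $A_t$ on $M_+$ with the boundary condition
$\Lambda_1^-$. Their formula is
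\begin{equation}\label{eq:FO}
\Sf\{A_t\}=\Sf\{T_t^-\}+\Sf\{T_t^+\}.
\end{equation}
They prove it for zeroth order perturbations of one first order operator,
assuming a product form near $\Sigma$ and the unique continuation property. They
leave open whether a formula of this kind holds for every family of selfadjoint
elliptic operators. The role of the product form is questioned again at the end
of \cite{Fu}.

Other splitting formulas, with correction terms, were obtained in \cite{CLM},
\cite{DK}, \cite{KL} and \cite{Sh}, for first order operators of product form or
of Dirac type. Behind most of them lies the theorem of Yoshida \cite{Yo} and
Nicolaescu \cite{Ni} that $\Sf\{A_t\}$ is the Maslov index of
$(\Lambda_t^-,\Lambda_t^+)$; see also \cite{BF}. Booss-Bavnbek and Zhu
\cite{BZ} extended this theorem to arbitrary order and varying principal symbol.
One hypothesis remains in their approach. It concerns the \emph{inner
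solutions}, that is, the solutions on a piece whose Cauchy data vanish. These
must be absent, or at least form a space of constant dimension, which ensures
that $\Lambda_t^\pm$ is continuous \cite{BDZZ}. The same kind of hypothesis is
made in the abstract spectral flow formulas of Prokhorova \cite{Pr2} and of Hu,
Portaluri and Wu \cite{HPW}. Inner solutions do occur for elliptic operators
with smooth coefficients \cite{Pl}.

Our purpose is to answer the question of \cite{FO} for all continuous families,
of any order, with no hypothesis on inner solutions or on the form of the
operators near $\Sigma$. The answer has a positive part and a negative part.

The positive part is Theorem \ref{thm:main}. Every family admits a
\emph{transport} $U_t$, a curve of isomorphisms of the space of boundary values
which follows the Green form exactly and the Cauchy data up to compact
operators. Formula \eqref{eq:FO} holds for every transport, when the two
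boundary conditions are taken to be
\[
U_t\Lambda_0^+\quad\text{on }M_-,\qquad
U_tU_1^{-1}\Lambda_1^-\quad\text{on }M_+.
\]
Whether $U_t$ is a transport depends only on the Green forms and on the
principal symbols at the points of $\Sigma$. If these are constant, we may take
$U_t=1$, and \eqref{eq:FO} holds literally. Theorem \ref{thm:main} is a case of
a splitting formula for arbitrary selfadjoint elliptic boundary conditions
(Theorem \ref{thm:split}), which needs no hypothesis on the family either.

The negative part concerns the literal formula when the principal symbol varies
on $\Sigma$. Suppose the Green form is constant, so that the operators $T_t^\pm$
of \cite{FO} are symmetric. We determine when they are selfadjoint, and we prove
that in this case
\[
\Sf\{A_t\}=\Sf\{T_t^-\}+\Sf\{T_t^+\}+\iota .
\]
Here $\iota$ is the Chern number of the index of an explicit family of elliptic
symbols on $\Sigma$, parametrized by a $2$-sphere (Theorem \ref{thm:defect}).
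Every integer occurs as $\iota$ for first order operators on the $2$-torus
(Theorem \ref{thm:example}). So \eqref{eq:FO} can fail even when all its terms
are defined.

The paper has three further sections and an appendix. In \S2 we observe that
the spectral flow of an eigenvalue problem does not depend on a nonnegative
weight, which may be degenerate. We use this to set up the Maslov index. The
observation is in the spirit of the Birman--Schwinger principle and of the
deformation argument in \cite{Pr2}. In \S3 we prove the spectral flow formula
for arbitrary inner solutions. In \S4 we prove the splitting formulas, using the
triangle of parameters from \cite{FO}. The appendix contains a lemma on
Fredholm families over a surface.

Besides standard Fredholm theory and elliptic theory on closed manifolds, we
use three results without proof. Each is stated where it is needed.
\begin{enumerate}
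\item The trace theorem and Green's formula (\S\ref{ss:bv}).
\item Seeley's theorem on the Calder\'on projector (\S\ref{ss:cut}).
\item The index theorem for families, to evaluate $\iota$ in the example
(\S\ref{ss:example}).
\end{enumerate}

Hilbert spaces are complex and separable, and inner products are linear in the
first variable. The real case of \cite{FO} follows by complexification, which
does not change the spectral flow. Continuity of bounded operators means norm
continuity. A family of closed subspaces is continuous if its orthogonal
projections are.

\section{Maslov index for a weak symplectic form}

We shall often use the following elementary fact.
\begin{quote}
(R) Let $(F_1,F_2):\mathcal D\to H_1\oplus H_2$ be bounded, with $F_1$ onto.
Then $(F_1,F_2)$ is Fredholm if and only if $F_2|_{\Ker F_1}$ is, and the two
indices agree.
\end{quote}

\subsection{Spectral flow of a pencil}

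Let $\kappa_t$ be a path of unitary operators with $\kappa_t-1$ compact. We
write $\mathbf M\{\kappa_t\}$ for the net number of eigenvalues which pass
counterclockwise through $-1$, with the end point convention of \cite{Ph} and
\cite[Definition 2.5]{FO}. This integer depends only on the eigenvalues and
their multiplicities. It is additive under catenation and direct sums, and
invariant under homotopies with fixed end points. It vanishes if
$\dim\Ker(\kappa_t+1)$ is constant.

\begin{defn}
A \emph{pencil} is a pair of bounded operators $F,K:\mathcal D\to H$ between
Hilbert spaces such that $F$ is Fredholm of index zero, $K$ is compact,
$\Ker F\cap\Ker K=0$, and $\inner{Fu}{Ku}$ is real for all $u$. A \emph{weight}
for the pencil is a bounded operator $W\ge0$ on $H$ with
$\Ker F\cap\Ker WK=0$.
\end{defn}

\begin{lem}\label{lem:cayley}
For every weight $W$, the operator $F+iWK$ is invertible, and
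\[
\kappa_W=1-2i\,W^{1/2}K(F+iWK)^{-1}W^{1/2}
\]
is unitary, with $\kappa_W-1$ compact. For real $\lambda$,
\[
\Ker\Bigl(\kappa_W-\frac{\lambda-i}{\lambda+i}\Bigr)\cong\Ker(F-\lambda WK).
\]
\end{lem}

\begin{proof}
We have $\im\inner{(F+iWK)u}{Ku}=\|W^{1/2}Ku\|^2$. Hence $F+iWK$ is injective.
It has index zero, so it is invertible.

Given $f\in H$, put $u=(F+iWK)^{-1}W^{1/2}f$ and $g=W^{1/2}Ku$. The same
identity gives $\im\inner fg=\|g\|^2$, whence $\|f-2ig\|=\|f\|$. Thus $\kappa_W$
is an isometry of index zero, and so it is unitary.

The eigenvalue equation for $f$ reads $f=(\lambda+i)g$, and it implies
$Fu=\lambda WKu$. Conversely, if $Fu=\lambda WKu$, then
$f=(\lambda+i)W^{1/2}Ku$ satisfies $W^{1/2}f=(F+iWK)u$. The two constructions
are inverse to each other.
\end{proof}

Now let $(F_t,K_t)$ be a continuous path of pencils. The domain $\mathcal D_t$
may be a continuous family of closed subspaces of a fixed space. We define
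\[
\Sf\{F_t,K_t\}=\mathbf M\{\kappa_{1,t}\},
\]
using the weight $W=1$. For a selfadjoint operator with compact resolvent, take
for $F$ the operator and for $K$ the inclusion of its domain. Then $\kappa_1$ is
the Cayley transform, and we recover the usual spectral flow \cite{BLP}.

\begin{prop}\label{prop:weight}
For every continuous path of weights $W_t$ we have
$\Sf\{F_t,K_t\}=\mathbf M\{\kappa_{W_t,t}\}$. In other words, the spectral flow
can be read off from the eigenvalues $\lambda$ of the problem
$F_tu=\lambda W_tK_tu$.
\end{prop}

\begin{proof}
The weights $(1-r)+rW_t$, $0\le r\le1$, give a continuous homotopy of unitary
paths. For fixed $t$, the eigenvalue $-1$ has multiplicity $\dim\Ker F_t$ for
every $r$. So the sides $t=0$ and $t=1$ of the homotopy contribute nothing.
\end{proof}

\subsection{Maslov index for paths of pairs}

Let $\cH$ be a Hilbert space with a form $\omega(x,y)=\inner{Jx}y$, where $J$ is
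compact, injective and skew-adjoint. Then
\begin{equation}\label{eq:im}
\im\inner{x-y}{J(x+y)}=\im\omega(y,y)-\im\omega(x,x).
\end{equation}
We call $(\ell,m)$ a \emph{Lagrangian pair} if $\ell$ and $m$ are closed
isotropic subspaces and the map $\ell\oplus m\to\cH$, $(x,y)\mapsto x-y$, is
Fredholm of index zero. By \eqref{eq:im}, such a pair defines a pencil on
$\ell\oplus m$:
\begin{equation}\label{eq:pencil}
F(x,y)=x-y,\qquad K(x,y)=\tfrac12J(x+y).
\end{equation}

\begin{defn}
Let $J_t$ be continuous, and let $(\ell_t,m_t)$ be a continuous path of
Lagrangian pairs for $\omega_t$. Its \emph{Maslov index}
$\Mas_\omega\{\ell_t,m_t\}$ is the spectral flow of the pencils
\eqref{eq:pencil}.
\end{defn}

Since $\Ker F\cong\ell\cap m$, this index counts the intersections of $\ell_t$
and $m_t$. It is homotopy invariant, and additive under catenation and direct
sums. For the usual definitions see \cite{BF} and \cite{BZ}; we shall not need
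them. Part (3) below is the counterpart of the product formula in
\cite[\S2.3]{FO}.

\begin{prop}\label{prop:mas}
Let $\Delta$ be the diagonal of $\cH\oplus\cH$.
\begin{enumerate}
\item Let $U_t$ be a continuous path of invertible operators with
$\omega_t(U_tx,U_ty)=\omega_0(x,y)$. Then
$\Mas_\omega\{U_t\ell_t,U_tm_t\}=\Mas_{\omega_0}\{\ell_t,m_t\}$.
\item $\Mas_{-\omega}\{\ell_t,m_t\}=\Mas_\omega\{m_t,\ell_t\}$.
\item $(\ell\oplus m,\Delta)$ is a Lagrangian pair for $\omega\oplus-\omega$ if
and only if $(\ell,m)$ is one for $\omega$, and
$\Mas_{\omega\oplus-\omega}\{\ell_t\oplus m_t,\Delta\}
=\Mas_\omega\{\ell_t,m_t\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $U_t^*J_tU_t=J_0$, the eigenvalue problem on the left is
$x-y=\frac\lambda2(U_t^*U_t)^{-1}J_0(x+y)$. Apply Proposition
\ref{prop:weight}.

(2) The two eigenvalue problems coincide.

(3) The first claim follows from (R). The pencil on the left sends
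$x\in\ell$, $y\in m$, $(z,z)\in\Delta$ to
\[
F=(x-z,\,y-z),\qquad K=\tfrac12\bigl(J(x+z),\,-J(y+z)\bigr).
\]
Half the orthogonal projection onto $\Delta^\perp$ is a weight. With this weight
the eigenvalue problem becomes $2z=x+y$, $x-y=\frac\lambda2J(x+y)$.
\end{proof}

\subsection{Compact deformations and transport}

For closed subspaces we write $\ell\sim\ell'$ if there is an isomorphism
$\phi:\ell\to\ell'$ such that $x\mapsto\phi x-x$ is compact. It is enough to
find such a $\phi$ which is Fredholm of index zero, since we may add an operator
of finite rank. This is an equivalence relation, and it is preserved by
automorphisms of $\cH$. If $(\ell,m)$ is a Lagrangian pair and $\ell'\sim\ell$,
$m'\sim m$ are isotropic, then $(\ell',m')$ is a Lagrangian pair.

\begin{lem}\label{lem:connected}
Let $(\ell,m)$ and $(\ell',m)$ be Lagrangian pairs. Then there is a path
$\ell_r$ from $\ell$ to $\ell'$ such that every $(\ell_r,m)$ is a Lagrangian
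pair. If $\ell\sim\ell'$, we can arrange that $\ell_r\sim\ell$.
\end{lem}

\begin{proof}
For real $\lambda$, the operator
$g_\lambda=(1+\frac\lambda2J)^{-1}(1-\frac\lambda2J)$ preserves $\omega$, and
$g_\lambda-1$ is compact. We have $g_\lambda x=y$ exactly when
$x-y=\frac\lambda2J(x+y)$. By Lemma \ref{lem:cayley},
$g_\lambda\ell\cap m=0$ outside a discrete set of $\lambda$, and likewise for
$\ell'$. So we may assume $\cH=\ell\oplus m=\ell'\oplus m$.

Then $\ell'$ is the graph of a bounded operator $a:\ell\to m$. Its isotropy
means $\omega(x,ay)+\omega(ax,y)=0$, which is a linear condition on $a$. So we
take $\ell_r=\graph(ra)$. If $\ell\sim\ell'$, the projection onto $m$ along
$\ell$ is compact on $\ell'$. Hence $a$ is compact and $\ell_r\sim\ell$.
\end{proof}

By a \emph{polarization} we mean a bounded projection $C$, not necessarily
orthogonal, whose range and kernel are isotropic.

\begin{lem}\label{lem:polar}
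If two polarizations $C$ and $C'$ for the same form differ by a compact
operator, then $\Ran C\sim\Ran C'$ and $\Ker C\sim\Ker C'$.
\end{lem}

\begin{proof}
The operator $C'C+(1-C')(1-C)$ differs from $1$ by a compact operator. Hence
\[
C':\Ran C\to\Ran C',\qquad 1-C':\Ker C\to\Ker C'
\]
are Fredholm, differ compactly from the inclusions, and have opposite indices.
These are the indices of the pairs $(\Ran C,\Ker C')$ and $(\Ker C,\Ran C')$. A
Fredholm pair $(\ell,m)$ of isotropic subspaces has index at most zero, because
$J$ embeds $\ell\cap m$ in $(\ell+m)^\perp$ (cf.\ \cite{BZ}). So both indices
vanish.
\end{proof}

The next lemma is a symplectic version of the classical intertwining of nearby
projections \cite[I.4.6]{Ka}.

\begin{lem}\label{lem:transport}
Suppose $J_t=J_0\Gamma_t$, with $\Gamma_t$ continuous and invertible. Let $C_t$,
$a\le t\le b$, be a continuous path of polarizations for $\omega_t$. Then there
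is a continuous path of invertible operators $U_t$ with
\[
U_a=1,\qquad\omega_t(U_tx,U_ty)=\omega_a(x,y),\qquad U_tC_a=C_tU_t.
\]
It lies in the closed unital algebra generated by the operators $C_s$ and
$\Gamma_s^{\pm1}$.
\end{lem}

\begin{proof}
By subdividing and composing, we may assume that $[a,b]$ is short. Put
$\bar C_t=1-C_t$ and $\Gamma=\Gamma_a^{-1}\Gamma_t$, so that
$\omega_t(x,y)=\omega_a(x,\Gamma y)$. The operators
\[
B=C_tC_a+\bar C_t\bar C_a,\qquad
R=C_a\Gamma C_tC_a+\bar C_a\Gamma\bar C_t\bar C_a
\]
equal $1$ at $t=a$, so they are close to $1$. Also $BC_a=C_tB$ and $RC_a=C_aR$.

Isotropy gives $\omega_t(C_tx,y)=\omega_t(x,\bar C_ty)$. Therefore
\[
\omega_t(Bx,By)=\omega_t(C_ax,\bar C_t\bar C_ay)+\omega_t(\bar C_ax,C_tC_ay)
=\omega_a(x,Ry).
\]
The left side is skew-Hermitian, so $\omega_a(Rx,y)=\omega_a(x,Ry)$. The same
then holds for $R^{-1/2}$, defined by the binomial series. Hence
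$U_t=BR^{-1/2}$ has the required properties.
\end{proof}

\section{Spectral flow formula without unique continuation}

\subsection{Boundary values and Cauchy data}\label{ss:bv}

Let $X$ be a compact Riemannian manifold with smooth boundary, and let $\E$ be a
Hermitian vector bundle with a metric connection $\nabla$. We omit $\E$ from
the notation for Sobolev spaces, and write $(\cdot,\cdot)$ for $L_2$ inner
products. We consider families
\begin{equation}\label{eq:family}
A_t=D_t+V_t,\qquad 0\le t\le1.
\end{equation}
Here $D_t$ is a formally selfadjoint elliptic differential operator of order
$d\ge1$, whose coefficients are continuous in $t$ in the $C^\infty$ topology.
The $V_t$ form a continuous family of bounded selfadjoint operators on
$L_2(X)$.

Put $\Phi=(1+\nabla^*\nabla)^{1/2}$ on $\partial X$. Let
$\cH=H^{d/2}(\partial X,\E^d)$, with the inner product
$\inner xy=(\Phi^{d/2}x,\Phi^{d/2}y)$. For a unit normal field $\partial_\tau$
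set
\[
\gamma u=\bigl(\Phi^{(d-1)/2-j}\,
(\nabla_{\partial_\tau}^{\,j}u)|_{\partial X}\bigr)_{0\le j<d}.
\]
The map $\gamma:H^d(X)\to\cH$ is bounded and onto, with kernel $H_0^d(X)$.
Green's formula reads
\begin{equation}\label{eq:green}
(A_tu,v)-(u,A_tv)=\omega_t(\gamma u,\gamma v),\qquad\omega_t(x,y)=(N_tx,y).
\end{equation}
Here $N_t$ is a classical pseudo-differential operator of order zero. It is
skew-adjoint in $L_2$, has an inverse of order zero, and is continuous in $t$ as
an operator on $\cH$. For these facts see \cite[\S2]{BDZZ} or
\cite[Chapter 11]{Gr}. Thus \S2 applies, with $J_t=\Phi^{-d}N_t$ and
$\Gamma_t=N_0^{-1}N_t$.

For one operator $A$ as in \eqref{eq:family}, with kernel taken in $H^d(X)$, put
\[
\Lambda(A)=\gamma(\Ker A),\qquad Z=\Ker A\cap H_0^d(X).
\]
These are the \emph{Cauchy data space} and the space of \emph{inner solutions}.

\begin{defn}
A closed subspace $L\subset\cH$ is a \emph{selfadjoint elliptic boundary
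condition} for $A$ if the operator $A_L$, with domain
$\gamma^{-1}(L)\subset H^d(X)$, is selfadjoint in $L_2(X)$.
\end{defn}

Such an $A_L$ has compact resolvent. If $L_t$ is a continuous family of these
conditions for $A_t$, then $\gamma^{-1}(L_t)$ is continuous, so
$\Sf\{A_{t,L_t}\}$ is defined. In this section we assume that one such family
exists.

\begin{lem}\label{lem:cauchy}
Let $\Pi$ be the $L_2$-orthogonal projection onto $Z$, and put
$\tilde A=A+\Pi$.
\begin{enumerate}
\item $Z$ has finite dimension, and $\tilde A:H^d\to L_2$ is onto. The space
$\Lambda(A)$ is closed and isotropic, and
$\gamma:\Ker\tilde A\to\Lambda(A)$ is an isomorphism.
\item $L$ is a selfadjoint elliptic boundary condition if and only if
$(\Lambda(A),L)$ is a Lagrangian pair.
\item $\Lambda(A+V)\sim\Lambda(A)$ for every bounded selfadjoint $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a selfadjoint elliptic condition $L^0$. Then $Z\subset\Ker A_{L^0}$. The
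range $AH^d$ contains $\Ran A_{L^0}$, so it is closed. It is orthogonal to $Z$
by \eqref{eq:green}. If $v\perp AH^d$, then $v\in\Ker A_{L^0}$, and
\eqref{eq:green} forces $\gamma v=0$. Hence $AH^d=Z^\perp$. It follows that
$\tilde A$ is onto and that $\Ker\tilde A=\Ker A\cap Z^\perp$. The trace
$\gamma$ maps this space bijectively onto $\Lambda(A)$, which is isotropic by
\eqref{eq:green}.

For a closed subspace $L$, consider
\begin{equation}\label{eq:F}
F:H^d\oplus L\to L_2\oplus\cH,\qquad F(u,y)=(\tilde Au,\gamma u-y).
\end{equation}
Both components are onto. By (R), the three operators $F$,
\[
\tilde A:\gamma^{-1}(L)\to L_2,\qquad
\Ker\tilde A\oplus L\ni(u,y)\mapsto\gamma u-y\in\cH
\]
are Fredholm simultaneously, with the same index. Take $L=L^0$. A Fredholm
operator maps closed subspaces to closed subspaces, so $\Lambda(A)$ is closed.

(2) The operator $A_L$ is symmetric exactly when $L$ is isotropic. In that case
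$A_L\pm i$ are injective, and they are compact perturbations of
$\tilde A:\gamma^{-1}(L)\to L_2$. So they are onto exactly when the latter is
Fredholm of index zero. Now use the comparison just made.

(3) Put $A'=A+V$. Let $R$ be a bounded right inverse of $\tilde A'$, and put
$\pi=1-R\tilde A'$. The operator
$(\tilde A,\pi):H^d\to L_2\oplus\Ker\tilde A'$ is a compact perturbation of the
isomorphism $(\tilde A',\pi)$. By (R), $\pi:\Ker\tilde A\to\Ker\tilde A'$ is
Fredholm of index zero. It differs from the inclusion by the compact operator
$R(\tilde A-\tilde A')$. Apply $\gamma$.
\end{proof}

\subsection{Inner solutions of constant dimension}

Write $\Lambda_t=\Lambda(A_t)$. The next proposition is known for the usual
Maslov index (\cite{BF}, \cite{BZ}, \cite{BDZZ}, \cite{Pr2}). With our
definition it has a short proof.

\begin{prop}\label{prop:constant}
If $\dim Z_t$ is constant, then $\Lambda_t$ is continuous, and
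\[
\Sf\{A_{t,L_t}\}=\Mas_\omega\{\Lambda_t,L_t\}
\]
for every continuous family $L_t$ of selfadjoint elliptic boundary conditions.
\end{prop}

\begin{proof}
The operators $A_t|_{H_0^d}$ are restrictions of Fredholm operators, so they
have closed range. Their kernels $Z_t$ have constant dimension, and hence are
continuous. Thus $\tilde A_t$ is a continuous family of surjections, and so
$\Ker\tilde A_t$ and $\Lambda_t$ are continuous. Passing from $A_{t,L_t}$ to
$\tilde A_{t,L_t}$ only replaces the constant eigenvalue $0$ on $Z_t$ by $1$.
This does not change the spectral flow.

Take $F_t$ from \eqref{eq:F}, and put
\[
K_t(u,y)=\bigl(u,\tfrac12J_t(\gamma u+y)\bigr).
\]
By \eqref{eq:green},
$\im(\tilde A_tu,u)=\frac12\im\omega_t(\gamma u,\gamma u)$. Together with
\eqref{eq:im}, this shows that $(F_t,K_t)$ is a pencil. Both $1\oplus0$ and
$0\oplus1$ are weights; for the second we use that $\gamma$ is injective on
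$\Ker\tilde A_t$. The corresponding eigenvalue problems are
\begin{align*}
1\oplus0:&\qquad\tilde A_tu=\lambda u,\quad\gamma u=y\in L_t;\\
0\oplus1:&\qquad\tilde A_tu=0,\quad
\gamma u-y=\tfrac\lambda2J_t(\gamma u+y).
\end{align*}
The first is that of $\tilde A_{t,L_t}$. The second is that of the pair
$(\Lambda_t,L_t)$. Proposition \ref{prop:weight} finishes the proof.
\end{proof}

\subsection{The general formula}

When $\dim Z_t$ varies, we do not know that $\Lambda_t$ is continuous. We
replace it as follows.

\begin{defn}
A \emph{regularization} of $\{\Lambda_t\}$ is a continuous family of closed
$\omega_t$-isotropic subspaces $\ell_t\sim\Lambda_t$ with $\ell_0=\Lambda_0$ and
$\ell_1=\Lambda_1$.
\end{defn}

\begin{prop}\label{prop:reg}
There is a continuous family of invertible operators $U_t$ on $\cH$ with
\begin{equation}\label{eq:U}
U_0=1,\qquad\omega_t(U_tx,U_ty)=\omega_0(x,y),\qquad
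U_t\Lambda_0\sim\Lambda_t.
\end{equation}
Moreover, regularizations exist.
\end{prop}

\begin{proof}
Fix a continuous family $L_t$ of selfadjoint elliptic conditions. Choose a
partition $0=t_0<\dots<t_p=1$ and real numbers $\lambda_j$ such that
$A_{t,L_t}-\lambda_j$ is invertible for $t\in[t_{j-1},t_j]$. On this interval
$A_t-\lambda_j$ has no inner solutions, so $\Lambda(A_t-\lambda_j)$ is
continuous. It is complementary to $L_t$ by Lemma \ref{lem:cauchy}(2). Apply
Lemma \ref{lem:transport} to the projection onto it along $L_t$, and compose the
results for successive intervals. Since
$\Lambda(A_t-\lambda_j)\sim\Lambda_t$, we obtain \eqref{eq:U}.

The spaces $\Lambda_0$ and $U_1^{-1}\Lambda_1\sim\Lambda_0$ both form Lagrangian
pairs with $L_0$. Join them by a path $m_t\sim\Lambda_0$ as in Lemma
\ref{lem:connected}, and put $\ell_t=U_tm_t$.
\end{proof}

\begin{thm}\label{thm:general}
Let $\{A_t\}$ be any family \eqref{eq:family}, and let $\{\ell_t\}$ be a
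regularization of its Cauchy data spaces. Then the integer
\[
\nu=\Sf\{A_{t,L_t}\}-\Mas_\omega\{\ell_t,L_t\}
\]
is the same for all continuous families $L_t$ of selfadjoint elliptic boundary
conditions.
\end{thm}

\begin{proof}
Let $\mathcal L$ be the set of subspaces which form a Lagrangian pair with
$\Lambda_0$. By Lemma \ref{lem:cauchy}(2) and \eqref{eq:U}, the selfadjoint
elliptic conditions for $A_t$ are exactly the elements of $U_t\mathcal L$. The
set $\mathcal L$ is path connected by Lemma \ref{lem:connected}, so any two
paths in it are homotopic with free end points. Hence any two families
$L_{t,0}$ and $L_{t,1}$ are joined by a continuous family $L_{t,r}$,
$0\le r\le1$, of selfadjoint elliptic conditions for $A_t$.

Homotopy invariance on the square gives
\begin{align*}
\Sf\{A_{t,L_{t,1}}\}_t-\Sf\{A_{t,L_{t,0}}\}_t
&=\Sf\{A_{1,L_{1,r}}\}_r-\Sf\{A_{0,L_{0,r}}\}_r,\\
\Mas\{\ell_t,L_{t,1}\}_t-\Mas\{\ell_t,L_{t,0}\}_t
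&=\Mas\{\Lambda_1,L_{1,r}\}_r-\Mas\{\Lambda_0,L_{0,r}\}_r.
\end{align*}
In each term on the right, only the boundary condition varies. So the right
sides agree, by Proposition \ref{prop:constant}.
\end{proof}

\begin{rem}
If $\dim Z_t$ is constant and $\ell_t=\Lambda_t$, then $\nu=0$. In general $\nu$
cannot be omitted, even when $\Lambda_t$ is continuous. If $A$ has inner
solutions, the family $A+(t-\frac12)\Pi$ has constant Cauchy data, and
$\nu=\dim Z$. The point of Theorem \ref{thm:general} is that $\nu$ cancels when
two boundary conditions are compared.
\end{rem}

\section{Splitting formulas}

\subsection{Cutting a closed manifold}\label{ss:cut}

Let $M=M_-\cup_\Sigma M_+$ be a closed manifold, separated by a smooth
hypersurface $\Sigma$. Let $A_t=D_t+V_t$ be a family on $M$ as in
\eqref{eq:family}, where $V_t$ preserves $L_2(M_-)$ and $L_2(M_+)$. For example,
$V_t$ may be a bundle map. Nothing else is assumed.

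We write $A_t^\pm$ for the restriction to $M_\pm$ and $\Lambda_t^\pm$ for its
Cauchy data space. Both traces take values in $\cH=H^{d/2}(\Sigma,\E^d)$. They
are defined by the same normal coordinate $\tau$, which is negative on $M_-$.
If $\omega_t$ is the Green form of $M_-$, then that of $M_+$ is $-\omega_t$.
From now on $\Mas$ refers to $\omega_t$.

We apply \S3 to $X=M_-\sqcup M_+$. The diagonal $\Delta\subset\cH\oplus\cH$ is a
selfadjoint elliptic condition, whose realization is $A_t$ on $H^d(M)$. By
Lemma \ref{lem:cauchy}(2) and Proposition \ref{prop:mas}(3),
$(\Lambda_t^-,\Lambda_t^+)$ is a Lagrangian pair. Parts (1) and (3) of Lemma
\ref{lem:cauchy} hold on each piece separately: (1) because everything is a
direct sum, and (3) because its proof uses only (1).

For $\xi\in S^*\Sigma$, freeze the principal part of $D_t$ at the base point of
$\xi$ and replace the tangential derivatives by $i\xi$. This gives an ordinary
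differential equation in $\tau$. Let $E_t^\pm(\xi)\subset\E^d$ be the Cauchy
data at $\tau=0$ of its solutions which decay as $\tau\to\pm\infty$. Seeley's
theorem (\cite{Se}, \cite[Chapter 11]{Gr}) states the following.
\begin{quote}
If $D_t-\lambda$ is invertible on $M$, then
$\cH=\Lambda(D_t^--\lambda)\oplus\Lambda(D_t^+-\lambda)$. The projection onto
the first summand along the second, the \emph{Calder\'on projector}, is a
classical pseudo-differential operator of order zero. Its principal symbol is
the projection onto $E_t^-(\xi)$ along $E_t^+(\xi)$.
\end{quote}
For real $\lambda$ this projector is a polarization. Its range is
$\sim\Lambda_t^-$ and its kernel is $\sim\Lambda_t^+$.

Let $\Psi$ be the norm closure, as operators on $\cH$, of the classical
pseudo-differential operators of order zero. The principal symbol extends
continuously to $\Psi$, and an element of $\Psi$ is Fredholm exactly when its
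symbol is invertible.

\begin{defn}
A \emph{transport} is a continuous family of invertible operators $U_t$ on $\cH$
with
\[
U_0=1,\qquad\omega_t(U_tx,U_ty)=\omega_0(x,y),\qquad
U_t\Lambda_0^\pm\sim\Lambda_t^\pm.
\]
\end{defn}

\begin{prop}\label{prop:transport}\leavevmode
\begin{enumerate}
\item The classes of $\Lambda_t^\pm$ under $\sim$ are determined by $\omega_t$
and by the principal symbol of $D_t$ at the points of $\Sigma$. If these data do
not depend on $t$, then $U_t=1$ is a transport.
\item There is always a transport $U_t\in\Psi$ whose symbol maps $E_0^\pm$ onto
$E_t^\pm$.
\item The families $\{\Lambda_t^\pm\}$ have regularizations $\{\ell_t^\pm\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Two Calder\'on projectors with the same principal symbol differ by a compact
operator. Apply Lemma \ref{lem:polar}.

(2) Choose a partition of $[0,1]$ and real numbers $\lambda_j$ such that
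$D_t-\lambda_j$ is invertible on $M$ for $t$ in the $j$-th interval. On that
interval its Calder\'on projector is continuous, by Proposition
\ref{prop:constant}. Apply Lemma \ref{lem:transport} on each interval and
compose.

(3) Join $\Lambda_0^\pm$ to $U_1^{-1}\Lambda_1^\pm$ by Lemma
\ref{lem:connected}, with $m=\Lambda_0^\mp$, and apply $U_t$.
\end{proof}

If the operators are real, the transport in (2) is real, since all its
ingredients commute with complex conjugation.

\subsection{The splitting formula for an arbitrary family}

\begin{thm}\label{thm:split}
Let $P_t$ and $Q_t$ be continuous families of selfadjoint elliptic boundary
conditions for $A_t^-$ and $A_t^+$. Let $\ell_t^\pm$ be regularizations of
$\Lambda_t^\pm$. Then
\begin{align*}
\Sf\{A_t\}={}&\Sf\{A^-_{t,P_t}\}+\Sf\{A^+_{t,Q_t}\}\\
&+\Mas\{\ell_t^-,\ell_t^+\}-\Mas\{\ell_t^-,P_t\}-\Mas\{Q_t,\ell_t^+\}.
\end{align*}
\end{thm}

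\begin{proof}
Apply Theorem \ref{thm:general} on $M_-\sqcup M_+$, with the regularization
$\ell_t^-\oplus\ell_t^+$, to the two boundary conditions $\Delta$ and
$P_t\oplus Q_t$. Then use Proposition \ref{prop:mas}(2) and (3).
\end{proof}

By Proposition \ref{prop:transport}(1), the second line depends on the interiors
of $M_\pm$ only through the four spaces $\Lambda_0^\pm$ and $\Lambda_1^\pm$. We
now choose $P_t$ and $Q_t$ so that it vanishes. Let
\[
\Omega=\{(s,t)\;|\;0\le t\le s\le1\},
\]
with $\partial\Omega$ traversed in the order $(0,0)$, $(1,0)$, $(1,1)$, $(0,0)$.
The following is our main theorem.

\begin{thm}\label{thm:main}
Let $\{A_t\}$ be any family as in \S\ref{ss:cut}, and let $U_t$ be any
transport. Then
\[
P_t=U_t\Lambda_0^+,\qquad Q_t=U_tU_1^{-1}\Lambda_1^-
\]
are continuous families of selfadjoint elliptic boundary conditions on $M_-$ and
on $M_+$, and
\[
\Sf\{A_t\}=\Sf\{A^-_{t,P_t}\}+\Sf\{A^+_{t,Q_t}\}.
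\]
\end{thm}

\begin{proof}
The spaces $P_t\sim\Lambda_t^+$ and $Q_t\sim\Lambda_t^-$ are
$\omega_t$-isotropic. Hence $(\Lambda_t^-\oplus\Lambda_t^+,P_t\oplus Q_t)$ is a
Lagrangian pair, and Lemma \ref{lem:cauchy}(2) gives the first assertion.

Put $m_t^\pm=U_t^{-1}\ell_t^\pm$. These spaces are $\omega_0$-isotropic and
$\sim\Lambda_0^\pm$. So $(m_s^-,m_t^+)$ is a Lagrangian pair for all
$(s,t)\in\Omega$. Moreover $U_t^{-1}P_t=m_0^+$ and $U_t^{-1}Q_t=m_1^-$. By
Proposition \ref{prop:mas}(1), the second line in Theorem \ref{thm:split} equals
\[
\Mas_{\omega_0}\{m_t^-,m_t^+\}_t-\Mas_{\omega_0}\{m_s^-,m_0^+\}_s
-\Mas_{\omega_0}\{m_1^-,m_t^+\}_t.
\]
This is minus the Maslov index of the loop $(m_s^-,m_t^+)$ over
$\partial\Omega$. It vanishes because the loop extends over $\Omega$.
\end{proof}

As in the introduction, let
\[
T_t^-=A^-_{t,\Lambda_0^+},\qquad T_t^+=A^+_{t,\Lambda_1^-}.
\]
The domain of $T_t^-$ consists of the restrictions to $M_-$ of those
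$u\in H^d(M)$ with $A_0u=0$ on $M_+$, and similarly for $T_t^+$. For $d=1$ these
are the operators of \cite{FO}.

\begin{cor}\label{cor:FO}
Suppose that the Green form and the principal symbol at the points of $\Sigma$
are independent of $t$. Then $T_t^\pm$ are selfadjoint with compact resolvent,
and \eqref{eq:FO} holds. This applies in particular to $A+V_t$ for every
selfadjoint elliptic differential operator $A$ of positive order.
\end{cor}

\begin{proof}
Take $U_t=1$ in Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Apply the corollary to the family which equals $A+V_s$ on $M_-$ and $A+V_0$ on
$M_+$. Its spectral flow on $M$ is then $\Sf\{T_s^-\}$. Under the unique
continuation assumption of \cite{FO}, their general spectral flow formula
identifies these two numbers with the two Maslov indices compared at the end of
\cite[\S4]{FO}. So those indices coincide without the product form, which
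answers the question raised there.
\end{rem}

\subsection{The defect in the absence of a transport}\label{ss:defect}

We now keep the operators $T_t^\pm$ and let the principal symbol vary. We assume
that the Green form is constant, so that $T_t^\pm$ are symmetric. Write $N_t=N$
and $J_t=J$, and let $n(\xi)$ be the symbol of $N$. It is invertible and
skew-Hermitian. A Calder\'on projector $C$ satisfies
$C^*NC=(1-C)^*N(1-C)=0$, with adjoints taken in $L_2$. So the spaces
$E_t^\pm(\xi)$ are isotropic for $n(\xi)$. Consider the condition
\begin{equation}\label{eq:E}
E_s^-(\xi)\cap E_t^+(\xi)=0\qquad
\text{for all }\xi\in S^*\Sigma,\ (s,t)\in\partial\Omega.
\end{equation}
On the side $s=t$ it holds automatically.

Fix a transport $U_t$ as in Proposition \ref{prop:transport}(2). Let $C$ be the
Calder\'on projector of some invertible $D_0-\lambda$, $\lambda\in\R$, and put
\[
F_{s,t}=U_sC-U_t(1-C),\qquad Y_{s,t}=U_sC+U_t(1-C).
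\]

\begin{prop}\label{prop:elliptic}
The operators $T_t^-$ and $T_t^+$ are selfadjoint for all $t$ if and only if
\eqref{eq:E} holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cauchy}(2), selfadjointness means that
$(\Lambda_s^-,\Lambda_t^+)$ is a Lagrangian pair for all
$(s,t)\in\partial\Omega$. We have $\Lambda_s^-\sim U_s\Ran C$ and
$\Lambda_t^+\sim U_t\Ker C$. So this says that $F_{s,t}\in\Psi$ is Fredholm of
index zero on $\partial\Omega$. Its symbol is invertible exactly under
\eqref{eq:E}. The index is then zero by continuity, since $F_{0,0}=2C-1$ is
invertible.
\end{proof}

Assume \eqref{eq:E}. Let $S$ be the $2$-sphere $\partial(\Omega\times[-1,1])$,
oriented as a boundary in $(s,t,r)$-space. Define
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma_{s,t,r}(\xi):E_s^-(\xi)\oplus E_t^+(\xi)\to\E^d,\\
\sigma_{s,t,r}(\xi)(x,y)=x-y+ir\,n(\xi)(x+y).
\end{gathered}
\end{equation}
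By isotropy and \eqref{eq:im}, the inner product of this vector with
$n(\xi)(x+y)$ has imaginary part $r|n(\xi)(x+y)|^2$. Hence $\sigma$ is
invertible for all $r\ne0$. For $r=0$ it is invertible on $\partial\Omega$ by
\eqref{eq:E}.

Identify $E_t^\pm$ with $E_0^\pm$ continuously in $t$, starting from the
identity. This identification is unique up to homotopy. Then $\sigma$ becomes a
family of elliptic symbols on $\Sigma$, parametrized by $S$, and it has an index
$\Ind\sigma\in K(S)$.

\begin{thm}\label{thm:defect}
Suppose that the Green form is constant and that $T_t^\pm$ are selfadjoint for
all $t$. Then
\[
\Sf\{A_t\}=\Sf\{T_t^-\}+\Sf\{T_t^+\}+\iota,\qquad
\iota=\langle c_1(\Ind\sigma),[S]\rangle.
\]
The integer $\iota$ depends only on the principal symbols at the points of
$\Sigma$. It vanishes if $E_s^-\cap E_t^+=0$ for all $(s,t)\in\Omega$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:split}, the defect is $-\mu$, where $\mu$ is the Maslov
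index of the loop $(\ell_s^-,\ell_t^+)$ over $\partial\Omega$. By Lemma
\ref{lem:connected}, we can contract the paths $U_t^{-1}\ell_t^-$ and
$U_t^{-1}\ell_t^+$ to the constants $\Ran C$ and $\Ker C$, through isotropic
subspaces in their $\sim$ classes. This gives a free homotopy from our loop of
Lagrangian pairs to the loop $(U_s\Ran C,U_t\Ker C)$. Thus $\mu$ is the spectral
flow over $\partial\Omega$ of the pencils $(F_{s,t},\frac12JY_{s,t})$ on $\cH$.

For $0\le\rho\le1$ put
\[
G^\rho_{s,t,r}=F_{s,t}+ir\bigl((1-\rho)N+\tfrac\rho2J\bigr)Y_{s,t}\in\Psi.
\]
Its symbol is $\sigma_{s,t,(1-\rho)r}$. So $G^0$ is Fredholm on $S$, and every
$G^\rho$ is Fredholm on the side $S'=\partial\Omega\times[-1,1]$. The indices
are zero by continuity.

For $z\in\cH$ put $w=Y_{s,t}z$. Since $\inner{Nw}{Jw}=(Nw,Nw)$, formula
\eqref{eq:im} gives
\[
\im\inner{G^\rho_{s,t,r}z}{Jw}
=r\bigl((1-\rho)(Nw,Nw)+\tfrac\rho2\|Jw\|^2\bigr).
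\]
If $r\ne0$ and $G^\rho_{s,t,r}z=0$, it follows that $Y_{s,t}z=F_{s,t}z=0$, and
hence $z=0$. So these Fredholm operators are invertible for $r\ne0$. In
particular $G^0$ is invertible on the top and the bottom of $S$.

With the degree defined in the appendix, we conclude that
\[
-\langle c_1(\Ind\sigma),[S]\rangle=\deg_SG^0=\deg_{S'}G^0=\deg_{S'}G^1=\mu.
\]
The last equality is Lemma \ref{lem:degree}. This proves the formula.

The spaces $E_t^\pm$ and the symbol $n$ are determined by the principal symbols
on $\Sigma$, and hence so is $\iota$. If $E_s^-\cap E_t^+=0$ on all of $\Omega$,
then $\sigma$ is invertible on the ball $\Omega\times[-1,1]$, so $\iota=0$.
\end{proof}

\subsection{An example}\label{ss:example}

The index theorem for families \cite{AS} gives
\begin{equation}\label{eq:AS}
\iota=\pm\int_{S^*\Sigma\times S}\operatorname{ch}(\sigma)\,
\operatorname{Td}(T\Sigma\otimes\C).
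\end{equation}
Here $\operatorname{ch}$ is the odd Chern character, and the sign depends only
on $\dim\Sigma$ and on orientation conventions. We use this formula to show that
the defect is really present. Spectral flows of local boundary problems on
surfaces were expressed by topological boundary data in \cite{Pr1}, and the
example is of a similar nature.

\begin{thm}\label{thm:example}
Every integer occurs as the defect $\iota$ of a smooth family of selfadjoint
elliptic differential operators of first order on a bundle of rank four over
the $2$-torus. The family has constant Green form, and $T_t^\pm$ are selfadjoint
for all $t$.
\end{thm}

\begin{proof}
A constant family has defect zero. Let $k\ne0$ be an integer. Take
$M=\R/2\pi\Z\times\R/4\Z$ with coordinates $(\varphi,\tau)$, and put
\[
M_-=\{-2\le\tau\le0\},\qquad M_+=\{0\le\tau\le2\},\qquad\E=\C^2\oplus\C^2.
\]
With the Pauli matrices $e_1,e_2,e_3$, set
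\[
\alpha_t=(t+\tfrac23)(e_1\cos k\varphi+e_2\sin k\varphi),\qquad
\beta_t=e_1+(t-\tfrac23)e_3.
\]
Then $\beta_s-\alpha_t=v\cdot e$, where
\[
v=\bigl(1-(t+\tfrac23)\cos k\varphi,\;-(t+\tfrac23)\sin k\varphi,\;
s-\tfrac23\bigr).
\]
This matrix is singular exactly when $v=0$, that is, when
\begin{equation}\label{eq:zeros}
s=\tfrac23,\qquad t=\tfrac13,\qquad k\varphi\in2\pi\Z.
\end{equation}

In particular, $\graph\alpha_t$ and $\graph\beta_t$ are complementary. Let
$b_t(\varphi)$ be the involution which is $1$ on the first and $-1$ on the
second. Both graphs are isotropic for
$n=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so $nb_t$ is
Hermitian. Choose a smooth function $\chi(\tau)\in[0,1]$ which is $1$ near
$\tau=0$ and $0$ near $\tau=2$. Define
\[
A_t=n\,\partial_\tau-\tfrac i2(h_t\partial_\varphi+\partial_\varphi h_t),
\qquad h_t=n\,b_{t\chi(\tau)}(\varphi).
\]
This operator is formally selfadjoint. Its symbol $n(i\eta+\xi b_{t\chi})$ is
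invertible for real $(\xi,\eta)\ne0$. Its Green form is given by $n$ on
$\{\tau=0\}$ and by $-n$ on $\{\tau=2\}$.

The space $S^*\Sigma$ consists of four circles. On the two circles over
$\tau=2$, the spaces $E_t^\pm$ are constant. Over $\tau=0$ the model equation is
$(\partial_\tau+\xi b_t)u=0$. For $\xi=1$ it gives $E_t^-=\graph\beta_t$ and
$E_t^+=\graph\alpha_t$, and for $\xi=-1$ the two spaces are exchanged. So
$E_s^-$ meets $E_t^+$ in only two cases:
\begin{itemize}
\item $\xi=1$ and $(s,t)=(\frac23,\frac13)$, an interior point of $\Omega$;
\item $\xi=-1$ and $(s,t)=(\frac13,\frac23)$, a point outside $\Omega$.
\end{itemize}
Thus \eqref{eq:E} holds. On three of the circles $\sigma$ is invertible over the
whole ball, so only the circle $\tau=0$, $\xi=1$ contributes to \eqref{eq:AS}.

On this circle write $x=(p,\beta_sp)$ and $y=(q,\alpha_tq)$. Using $(p,q)$ as
coordinates multiplies $\sigma$ by a matrix which depends only on $\varphi$.
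This does not affect the integral. In \eqref{eq:sigma} replace $n$ by
$\operatorname{diag}(\rho,1)\,n$, and let $\rho$ decrease from $1$ to $0$. The
symbol stays invertible on $S$. Indeed, for $r=0$ it does not change. For
$r\ne0$, pairing a null vector with $n(x+y)$ gives $p+q=0$ and
$\rho(\beta_sp+\alpha_tq)=0$; then $x=y$, so $p=q=0$.

At $\rho=0$ the symbol is
\[
\begin{pmatrix}1&-1\\ \beta_s+ir&-\alpha_t+ir\end{pmatrix}.
\]
Block row and column operations deform it to
$1\oplus(\beta_s-\alpha_t+2ir)$. Now
\[
\beta_s-\alpha_t+2ir=i\,(2r-i\,v\cdot e),
\]
and on $S$ the matrix $2r-i\,v\cdot e$ is a positive multiple of an element of
$SU(2)=S^3$. For a map into $SU(2)$, the integral of the odd Chern character is
its degree, up to a fixed sign. This degree is the algebraic number of zeros of
$(v,2r)$ in $S^1\times\Omega\times[-1,1]$. The zeros are the $|k|$ points
\eqref{eq:zeros} with $r=0$. At each of them the Jacobian is $2k$, up to a fixed
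sign. Hence $\iota=\varepsilon k$, where $\varepsilon=\pm1$ does not depend on
$k$.
\end{proof}

Regarding $\E$ as a real bundle doubles all three spectral flows. So the literal
formula \eqref{eq:FO} fails for real operators as well, whereas Theorem
\ref{thm:main} applies to these same families.

\appendix
\section{Fredholm families over a surface}

Let $G$ be a continuous family of Fredholm operators of index zero, with values
in $H$. Suppose it is parametrized by a compact oriented surface $S$ and is
invertible along $\partial S$. Choose a finite dimensional subspace
$H_0\subset H$ with $\Ran G+H_0=H$ at every point. Then $G^{-1}(H_0)$ is a
vector bundle of rank $\dim H_0$. The determinant of $G:G^{-1}(H_0)\to H_0$ is a
section of a line bundle, and it vanishes exactly where $G$ is not invertible.

We define $\deg_SG$ as the algebraic number of zeros of this section, that is,
as the relative Chern number of the line bundle. It does not depend on $H_0$,
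and it is invariant under homotopies which are invertible along $\partial S$. It
does not change if we compose $G$ with an invertible family, or remove a part of
$S$ on which $G$ is invertible. If $S$ is closed, then
$\Ind G=[G^{-1}(H_0)]-[H_0]$, so
\[
\deg_SG=-\langle c_1(\Ind G),[S]\rangle.
\]
The following is a form of the familiar identification of the spectral flow of a
loop with an index \cite{APS}.

\begin{lem}\label{lem:degree}
Let $(F_\theta,K_\theta)$, $\theta\in\R/2\pi\Z$, be a loop of pencils. Orient
$S'=S^1\times[-1,1]$ by the coordinates $(\theta,r)$. Then
\[
\deg_{S'}(F_\theta+irK_\theta)=\Sf\{F_\theta,K_\theta\}.
\]
\end{lem}

\begin{proof}
Let $\kappa_\theta=(F_\theta-iK_\theta)(F_\theta+iK_\theta)^{-1}$ be the unitary
operator of Lemma \ref{lem:cayley} for the weight $1$. Then
\[
(F_\theta+irK_\theta)(F_\theta+iK_\theta)^{-1}
=\tfrac{1+r}2+\tfrac{1-r}2\,\kappa_\theta.
\]
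The unitary operators which differ compactly from $1$ form a connected group.
Its fundamental group is $\Z$, generated by $e^{i\theta}\oplus1$ \cite{Pa}. So
we may deform $\kappa_\theta$ to $e^{ik\theta}\oplus1$, where
$k=\mathbf M\{\kappa_\theta\}$. The scalar function
$\frac{1+r}2+\frac{1-r}2e^{ik\theta}$ has winding number $k$ on $r=-1$ and $0$
on $r=1$. Hence its algebraic number of zeros is $k$.
\end{proof}

\end{document}
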